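\documentclass[nofootinbib,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\id}{\mathds{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ot}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Operational symmetries of mixed states and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite state has an operational symmetry when an action on one subsystem can be reproduced by an action on the other. We extend the pure-state characterization of Tzitrin, Goldberg, and Cresswell to all finite-dimensional states, with separate criteria for operators, completely positive maps, and unitaries. We then determine how stable the unitary symmetry is. If channels on the second subsystem reproduce every unitary on a $d$-level system to within $\epsilon$, then the state, supplemented by local noise, lies within $O\big(1/\ln[2+1/(\epsilon\ln d)]\big)$ of an exactly symmetric state. This bound is optimal up to a universal constant for every $d$ and $\epsilon$.
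\end{abstract}
\maketitle

When two parties share a singlet, a rotation of either spin can be traded for a rotation of the other, and the final state does not record who acted. Zurek turned this freedom into an argument for Born's rule under the name of envariance \cite{Zurek}. A nonunitary version of it follows from the Reeh-Schlieder theorem in quantum field theory \cite{Witten}. Both settings start from a pure state. Laboratory states are mixed, and their symmetries can only be checked to finite precision.

The pure-state theory is well understood. Paris found the pairs of local unitaries that preserve a given vector \cite{Paris}. Tzitrin, Goldberg, and Cresswell \cite{TGC} showed that every operator on $A$ can be replicated on $B$ exactly when the Schmidt rank equals $\dim A$. For equal dimensions, they also showed that every unitary can be replicated by a unitary exactly when the state is maximally entangled. Sone \emph{et al.}\ \cite{Sone} proved that a pair of local channels preserving a pure state must act unitarily on its local supports, and noted that mixed states behave differently.

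Less is known about mixed states. Herbut extended envariance to some of them \cite{Herbut}. Reference \cite{TGC} argues that complete operational symmetry singles out the maximally mixed state, but this is too restrictive. Werner states commute with $U\ot U$ and isotropic states commute with $U\ot U^*$ \cite{VW}, so both families replicate every unitary.

We therefore ask two questions. Which states, pure or mixed, allow every action of a given kind to be moved from $A$ to $B$? If this is only approximately possible, how close is the state to one for which it is exactly possible?

All systems are finite-dimensional, and $d=\dim A\geq2$. We omit identity factors, and say that a map $\Lambda$ on $B$ \emph{replicates} a map $\mathcal N$ on $A$ if $\Lambda(\rho)=\mathcal N(\rho)$. An operator $K$ stands for the map $\rho\mapsto K\rho K^\dagger$. A channel is a completely positive (CP) map that preserves the trace. We write $\Phi$ for the projector onto $d^{-1/2}\sum_i\ket{ii}$. Generalizing the two examples above, we call $\rho$ \emph{collectively symmetric} if
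\begin{equation}
[\,U\ot\pi(U),\rho\,]=0\qquad\text{for all }U\in SU(d)
\end{equation}
for some continuous unitary representation $\pi$ on $B$.

\begin{thm}[Entanglement-Symmetry Relation for Arbitrary States]\label{thm:exact}
Let $\rho$ be a state on $AB$.
\begin{enumerate}
\item[(a)] Every operator on $A$ is replicated by an operator on $B$ if and only if $\rk\rho_B=d\,\rk\rho$.
\item[(b)] Every CP map on $A$ is replicated by a CP map on $B$ if and only if some filter $F:B\to\CC^d$ satisfies $F\rho F^\dagger=\Phi$.
\item[(c)] Every unitary on $A$ is replicated by a channel on $B$ if and only if $\rho$ is collectively symmetric. The channels can then be taken to be unitary.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\rho=\sum_{s=1}^r\proj{\psi_s}$ with $r=\rk\rho$ and $\ket{\psi_s}=\sum_i\ket i\ket{b_{is}}$. The $dr$ vectors $\ket{b_{is}}$ span the support of $\rho_B$, so the rank condition in (a) says that they are linearly independent.

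We begin with sufficiency. In (a), the assignment $V\ket{b_{is}}=\sum_jK_{ij}\ket{b_{js}}$ gives $V\ket{\psi_s}=K\ket{\psi_s}$ for all $s$. In (b), every vector on $AB$ is obtained from the maximally entangled vector by an operator on the second factor. Every positive operator on $AB$ is therefore the image of $\Phi$, and hence of $\rho$, under a CP map on that factor. In (c), we normalize $\det U=1$ and use $\pi(U)^\dagger$.

For necessity, first suppose that
\begin{equation}\label{eq:SL}
\text{for each }K\in SL(d,\CC)\text{ there is an invertible }V\text{ with }(K\ot V)\rho(K\ot V)^\dagger=\rho .
\end{equation}
These pairs $(K,V)$ form a closed matrix group. Its Lie algebra maps onto $\mathfrak{sl}(d,\CC)$, regarded as a simple real Lie algebra. By Levi's theorem, a surjection onto a semisimple Lie algebra has a section. We obtain a real Lie algebra homomorphism $\pi$ such that $X'=X\ot\id+\id\ot\pi(X)$ satisfies $X'\rho+\rho X'^\dagger=0$ for all traceless $X$.

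Thus $X'$ preserves the support of $\rho$, and $X\mapsto\rho^{-1/2}X'\rho^{1/2}$ is a homomorphism into $\mathfrak u(r)$. It cannot be injective: the adjoint action of $\mathrm{diag}(1,-1,0,\dots)$ has the eigenvalue $2$, whereas adjoint actions in $\mathfrak u(r)$ have imaginary spectrum. By simplicity it is zero, that is,
\begin{equation}
\pi(X)\ket{b_{is}}=-\sum_jX_{ij}\ket{b_{js}} .
\end{equation}
The space of relations $\{c\in\CC^d\ot\CC^r:\sum c_{is}\ket{b_{is}}=0\}$ is consequently invariant under every $X^T\ot\id$. Traceless matrices generate the full matrix algebra, so this space equals $\CC^d\ot W$ for some $W$. Each $w\in W$ obeys $\sum_sw_s\ket{\psi_s}=0$, which forces $W=0$. Hence \eqref{eq:SL} implies that the $\ket{b_{is}}$ are independent. It also supplies a filter to $\Phi$, namely $F\ket{b_{is}}=\delta_{s1}\ket i/\sqrt d$.

In case (a), an invertible $K$ does not change the support of $\rho_B$, so any operator replicating $K$ maps this support onto itself. After restricting $B$ to the support, \eqref{eq:SL} holds.

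In case (b), call two positive operators \emph{equivalent} if CP maps between their second factors convert each into the other. Let $\rho'$ be equivalent to $\rho$ and have a second factor of least possible dimension. Since both $K$ and $K^{-1}$ are replicated, $K\rho K^\dagger$ is equivalent to $\rho$, and so $K\rho'K^\dagger$ is equivalent to $\rho'$. Equivalent operators of least dimension differ by an invertible operator on the second factor (Appendix \ref{app:exact}). Thus $\rho'$ satisfies \eqref{eq:SL}, and some CP map takes $\rho$ to $\Phi$. Because $\Phi$ has rank one, a rescaled Kraus operator of this map is the required filter.

In case (c), every unitary on $A$ is in fact replicated by a unitary on $B$ (Appendix \ref{app:exact}). The group of unitary pairs $(U,V)$ that preserve $\rho$, with $\det U=1$, then maps onto $SU(d)$. Levi's theorem gives a section of Lie algebras, which integrates to the desired $\pi$ because $SU(d)$ is simply connected.
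\end{proof}

For pure states, (a) and (b) reduce to full Schmidt rank and (c) reduces to maximal entanglement, which recovers the theorem of Ref.~\cite{TGC}. For mixed states the first two conditions separate. An erasure channel acting on the $B$ half of $\Phi$, with erasure probability strictly between $0$ and $1$, produces a state satisfying (b) but not (a).

The states in (c) can be listed explicitly. Decompose $B=\bigoplus_\lambda V_\lambda\ot M_\lambda$ into irreducible representations and multiplicity spaces. Pieri's rule and Schur's lemma give $\rho=\bigoplus_\mu\id_{V_\mu}\ot R_\mu$. Here $R_\mu$ is a positive operator on the direct sum of those $M_\lambda$ for which $\mu$ is obtained by adding a box to $\lambda$, and the only constraint is $\Tr\rho=1$.

Part (b) also has a geometric consequence. Consider a nonzero cone of positive bipartite operators that is closed under filters on $A$ and generated by finitely many elements under CP maps on $B$. Applying (b) to the direct sum of the generators shows that the cone contains every positive operator. Berger and Netzer proved that operators with positive partial transpose do not form a finitely generated cone \cite{BN}. We see that no proper cone of this kind is finitely generated.

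We now turn to approximate symmetry. The error of replication and the distance from exact symmetry are
\begin{equation}
\delta(\rho)=\max_U\min_\Lambda\big\|U\rho U^\dagger-\Lambda(\rho)\big\|_1,\qquad
D(\rho)=\inf_{\omega,\sigma}\big\|\rho\ot\omega-\sigma\big\|_1 .
\end{equation}
Here $U$ is a unitary on $A$ and $\Lambda$ is a channel on $B$. The state $\omega$ lives on an ancilla $R$ of any finite dimension, and $\sigma$ is collectively symmetric across $A|BR$. The ancilla is local noise, uncorrelated with $A$. It cannot be omitted: without it there is no stability uniform in $\dim B$, even for a qubit $A$ (Appendix \ref{app:ancilla}).

Appending $\omega$, applying $\pi(U)^\dagger$, and discarding $R$ shows that $\delta\leq2D$. The converse is governed by the increasing function
\begin{equation}
\ell(x)=\frac1{\ln(2+1/x)},\qquad \ell(0)=0 .
\end{equation}
From now on, $c$ and $C$ denote positive universal constants whose values may change between occurrences.

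\begin{thm}[Optimal Stability of Operational Symmetry]\label{thm:stable}
For every $d\geq2$ and $\epsilon>0$,
\begin{equation}
c\,\ell(\epsilon\ln d)\ \leq\ \sup\{D(\rho):\delta(\rho)\leq\epsilon\}\ \leq\ C\,\ell(\epsilon\ln d),
\end{equation}
where the supremum runs over states with $\dim A=d$ and any finite $\dim B$.
\end{thm}

The proof rests on three lemmas, established in Appendices \ref{app:unitary}--\ref{app:axis}. We write $H(A|B)$ for the conditional von Neumann entropy in nats.

\begin{lem}\label{lem:unitary}
If a channel $\Lambda$ on $B$ raises $H(A|B)$ by $\eta$ when applied to $\rho$, then
\begin{equation}
\inf_{\omega,V}\big\|V(\rho\ot\omega)V^\dagger-\Lambda(\rho)\ot\omega\big\|_1\leq C\ell(\eta),
\end{equation}
where $\omega$ is a state of a finite-dimensional ancilla $R$ and $V$ is a unitary on $BR$.
\end{lem}

\begin{lem}\label{lem:round}
For any Borel map $U\mapsto V_U$ from $SU(d)$ to the unitaries on $B$,
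\begin{equation}
D(\rho)\leq\int dU\,\big\|(U\ot V_U)\rho(U\ot V_U)^\dagger-\rho\big\|_1 ,
\end{equation}
where $dU$ is the normalized Haar measure.
\end{lem}

\begin{lem}\label{lem:axis}
For all integers $d,m\geq2$ there is a state with $\delta(\rho)\leq C2^{-m}/\ln d$ and $D(\rho)\geq c/m$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Put $x=\epsilon\ln d$. For the lower bound, use Lemma \ref{lem:axis} with the least $m\geq2$ such that $C2^{-m}\leq x$. This $m$ is at most $C\ln(2+1/x)$.

For the upper bound we may assume $x\leq1$, since $D\leq2$. By the Alicki-Fannes-Winter inequality \cite{Winter}, the conditional entropies of two states within trace norm $2u\leq2$ differ by at most $2u\ln d+(1+u)\ln(1+u)-u\ln u$. Unitaries on $A$ preserve $H(A|B)$. A channel that replicates one to within $\epsilon$ therefore has $\eta\leq C\sqrt x$, and hence $\ell(\eta)\leq C\ell(x)$. We also have $\epsilon\leq C\ell(x)$.

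Partition $SU(d)$ into finitely many Borel cells of operator-norm diameter at most $\epsilon$, and pick a point $U_i$ in each. Lemma \ref{lem:unitary} provides $\omega_i$ and a unitary $V_i$ that replicates $U_i$ on $\rho\ot\omega_i$ to within $C\ell(x)$. Let $\omega=\bigotimes_i\omega_i$, and set $V_U=V_i^\dagger$ on the $i$th cell. Lemma \ref{lem:round} gives $D(\rho)\leq D(\rho\ot\omega)\leq C\ell(x)$.
\end{proof}

Theorem \ref{thm:stable} says that replication to within $\epsilon$ forces $D\to0$ precisely when $\epsilon\ln d\to0$, however large $B$ may be. The convergence is slow. Even for a qubit, certifying a distance $D$ requires a replication error exponentially small in $1/D$. The loss is caused by the use of irreversible channels, since Lemma \ref{lem:round} gives a linear, dimension-independent bound when the replicating maps are unitary.

This bears on envariance with a noisy environment. An environment may undo every unitary on a large system with error $O(1/\ln d)$ while the joint state stays a fixed distance from every collectively symmetric state. In our examples the asymmetry is revealed by the modular flow $\rho_B^{it}$, which at one particular time acts as a fixed reflection of $A$.

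In summary, the pure-state relation between entanglement and symmetry splits into three criteria for mixed states, and the unitary criterion is stable with an optimal logarithmic modulus. We have not optimized the constants or bounded the size of the ancilla. The extension to the infinite systems of the Reeh-Schlieder theorem also remains open.

\appendix

\section{Reducing related maps to invertible operators}\label{app:exact}

We use one standard fact twice: mutually inverse unital CP maps $\alpha,\alpha'$ between finite-dimensional $C^*$-algebras are $*$-isomorphisms. Indeed, the Schwarz inequality gives
\[
X^\dagger X=\alpha'\alpha(X^\dagger X)\geq\alpha'\big(\alpha(X)^\dagger\alpha(X)\big)\geq X^\dagger X .
\]
Injectivity of $\alpha'$ yields $\alpha(X^\dagger X)=\alpha(X)^\dagger\alpha(X)$, and polarization yields multiplicativity.

\subsection{Completely positive maps}
The uniqueness needed in Theorem \ref{thm:exact}(b) is a form of a result of Arveson, and of Helton, Klep, and McCullough \cite{Arveson}. We include a proof.

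Let $\rho'$ have least dimension in its equivalence class. Its second marginal is invertible, so after an invertible conjugation we have $\Tr_A\rho'=\id$. Let $\mathcal A'$ be the $*$-algebra generated by the blocks $\bra i\rho'\ket j$. It is a direct sum of full matrix algebras, each with multiplicity one, since repeated copies could be deleted and restored by CP maps.

Suppose that a CP map $\Lambda$ with Kraus operators $J_a$ fixes $\rho'$. Then $\Lambda$ is unital. Let $E$ be the Ces\`aro limit of its powers, and let $P$ project onto the support of $\tau=E^\dagger(\id)$. From $\Tr E(\id-P)=0$ we get $E(X)=E(PXP)$. Hence $P\rho'P$ is equivalent to $\rho'$, and minimality gives $P=\id$. For any Hermitian fixed point $X$ of $\Lambda$,
\begin{equation}
\sum_a[X,J_a][X,J_a]^\dagger=\Lambda(X^2)-X^2 .
\end{equation}
The right side has zero trace against $\tau=\Lambda^\dagger(\tau)>0$, so $X$ commutes with every $J_a$. Therefore $\Lambda$ fixes $\mathcal A'$ pointwise.

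Now let $\rho''$ be a second minimal member of the class, normalized in the same way. The CP maps between $\rho'$ and $\rho''$ are unital. We follow them by the block pinchings onto $\mathcal A''$ and $\mathcal A'$, respectively. By the previous paragraph, the resulting maps are mutually inverse on these algebras, so they are $*$-isomorphisms. As all multiplicities are one, a unitary implements the isomorphism, and it carries $\rho'$ to $\rho''$.

\subsection{Channels}
A channel that replicates a unitary fixes $\rho_B$, so we may restrict $B$ to the support of $\rho_B$. The Koashi-Imoto theorem \cite{KI} gives decompositions $B=\bigoplus_{k=1}^nL_k\ot R_k$ and $\rho=\bigoplus_k\rho_k\ot\omega_k$, with $\rho_k$ on $AL_k$ and $\omega_k$ a state on $R_k$. It further states that the adjoint of every channel fixing $\rho$ is the identity on $\mathcal A=\bigoplus_k\mathcal B(L_k)\ot\id$. The channel $\mathcal E(X)=\bigoplus_k\Tr_{R_k}(X_{kk})\ot\omega_k$ fixes $\rho$, and $\mathcal E^\dagger$ has range $\mathcal A$.

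Let $\Lambda$ and $\Lambda'$ replicate the unitaries $W$ and $W^{-1}$, and put $\Gamma=\Lambda\mathcal E$ and $\Gamma'=\Lambda'\mathcal E$. Both $\Gamma\Gamma'$ and $\Gamma'\Gamma$ fix $\rho$. Thus $\Gamma^\dagger$ and $\Gamma'^\dagger$ are mutually inverse on $\mathcal A$, and $\Gamma^\dagger$ is an automorphism of $\mathcal A$. Its power $(\Gamma^\dagger)^{n!}$ preserves each block, so it equals $X\mapsto V^\dagger XV$ for a unitary $V\in\mathcal A$.

The states $W^{n!}\rho W^{-n!}=\Gamma^{n!}(\rho)$ and $V\rho V^\dagger$ agree on $\mathcal B(A)\ot\mathcal A$, and both are fixed by $\mathcal E$. They are therefore equal. Every unitary on $A$ has the form $W^{n!}$, so every unitary is replicated by a unitary.

\section{Replacing a channel by a unitary}\label{app:unitary}

We prove Lemma \ref{lem:unitary}. The case $\eta=0$ follows from the structure of quantum Markov chains together with embezzlement \cite{vDH,Anshu}, and a related comparison of CP maps with unitaries appears for tracial von Neumann algebras in Ref.~\cite{AKE}. Our argument borrows complex interpolation from the theory of recovery maps \cite{Recovery}, the operator Fourier transform from Gibbs sampling \cite{Gibbs}, and Gaussian band matrices from free probability \cite{Band}.

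Write $\tau=\Lambda(\rho)$, $\beta=\rho_B$, and $\gamma=\tau_B$. Both sides of the lemma are continuous in $\rho$ and $\Lambda$, so we may assume that $\rho$ and $\tau$ are invertible. We may also assume $\eta\leq e^{-4\pi}$, since otherwise the claim is trivial.

\subsection{Interpolation}
Let $J_a$ be Kraus operators of $\Lambda$, and define
\begin{equation}
J_a(t)=\gamma^{-it}J_a\beta^{it},\qquad L_a(t)=\gamma^{-1/2}J_a(t)\beta^{1/2}.
\end{equation}
For real $t$ we have $\sum_aJ_a(t)^\dagger J_a(t)=\sum_aL_a(t)L_a(t)^\dagger=\id$. Consider the tuple
\[
v(z)=\big(\tau^z\gamma^{-z}J_a\beta^z\rho^{1/2-z}\big)_a
\]
with the Hilbert-Schmidt inner product. It is analytic and bounded on the strip $0\leq\operatorname{Re}z\leq\frac12$, and has unit norm on both edges. The harmonic function $u(z)=1-\operatorname{Re}\langle v(0),v(z)\rangle$ therefore equals $\frac12\|v(z)-v(0)\|^2$ on the edges. It vanishes at $0$, where its derivative along the real axis is
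\[
\Tr\rho(\ln\rho-\ln\beta)-\Tr\tau(\ln\tau-\ln\gamma)=\eta .
\]
At a real point $x\in(0,\frac12)$, the Poisson kernels of the two edges are $\sin2\pi x/(\cosh2\pi t\mp\cos2\pi x)$. Both are at least $\sin2\pi x/(2\cosh^2\pi t)$. Dividing the Poisson formula by $x$ and letting $x\to0$ gives
\[
\eta\geq\int\frac{\pi\,dt}{\cosh^2\pi t}\,\big[u(it)+u(\tfrac12+it)\big].
\]
The quantity
\[
\Delta(t)=\sum_a\big\|J_a(t)\rho^{1/2}-\tau^{1/2}L_a(t)\big\|_2^2=\big\|v(it)-v(\tfrac12+it)\big\|^2
\]
is at most four times the bracket. Hence, for every $T>0$,
\begin{equation}\label{eq:Delta}
\int_{-T}^T\Delta(t)\,dt\leq\frac4\pi e^{2\pi T}\eta .
\end{equation}

\subsection{Resolving frequencies}
For $T\geq1$, let $\phi(t)=T^{-1/2}\cos(\pi t/2T)$ on $[-T,T]$, and zero elsewhere. Its unitary Fourier transform $\hat\phi$ is even, with $L^2$ norms $\|\hat\phi\|=1$ and $\|x\hat\phi\|=\pi/2T$. Let $w$ be the normalization of $e^{-x/4}\hat\phi(x)1_{|x|\leq1}$. Then
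\[
e^{x/2}w(x)=w(-x).
\]
Since $|e^{-x/4}1_{|x|\leq1}-1|\leq|x|$, both $w(x)$ and $w(-x)$ are within $\pi/T$ of $\hat\phi$ in $L^2$.

Expand $J_a(t)=\sum_\nu e^{i\nu t}J_a^\nu$ as a finite sum, so that $L_a(t)=\sum_\nu e^{i\nu t}e^{\nu/2}J_a^\nu$. Define
\begin{equation}
M_a(s)=\sum_\nu w(s-\nu)J_a^\nu,\qquad\text{so that}\qquad e^{s/2}M_a(s)=\sum_\nu w(\nu-s)\,e^{\nu/2}J_a^\nu .
\end{equation}
These functions are piecewise continuous and compactly supported. They are the Fourier transforms of $J_a(t)$ and $L_a(t)$, each multiplied by a scalar window of unit norm. Plancherel's theorem gives
\begin{equation}\label{eq:stoch}
\sum_a\int M_a^\dagger M_a\,ds=\id,\qquad\sum_a\int e^sM_aM_a^\dagger\,ds=\id .
\end{equation}
Now put
\begin{equation}
h^2=\sum_a\int\big\|M_a(s)\rho^{1/2}-e^{s/2}\tau^{1/2}M_a(s)\big\|_2^2\,ds .
\end{equation}
Replacing either window by $\phi$ changes $h$ by at most $\pi/T$. Plancherel's theorem and \eqref{eq:Delta} then give
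\[
h\leq\frac{2\pi}T+\Big(\int\phi^2\Delta\,dt\Big)^{1/2}\leq\frac{2\pi}T+2e^{\pi T}\sqrt\eta .
\]
The choice $T=\ln(1/\eta)/4\pi$ gives $h\leq C\ell(\eta)$; for $\eta=0$ we take $T$ arbitrarily large. It remains to bound the infimum in the lemma by $Ch$.

\subsection{A Gaussian ancilla}
On block-diagonal operators $X\oplus Y$ on two copies of $AB$, define
\begin{equation}
\mathcal T_\theta(X\oplus Y)=\sum_a\int ds\,\Big(e^{\theta s}M_a^\dagger YM_a\ \oplus\ e^{(1-\theta)s}M_aXM_a^\dagger\Big).
\end{equation}
By \eqref{eq:stoch}, $\mathcal T_0(\id)=\id$. The map $\mathcal T_{1/2}$ is self-adjoint for the Hilbert-Schmidt inner product. It is also a contraction, since \eqref{eq:stoch} and the Cauchy-Schwarz inequality give $|\sum_a\int\langle e^{s/2}YM_a,M_aX\rangle ds|\leq\|X\|_2\|Y\|_2$.

Let $\xi=(\rho^{1/2}\oplus\tau^{1/2})/\sqrt2$ and $r_m=\langle\xi,\mathcal T_{1/2}^m\xi\rangle$. Then $r_0=1$ and $r_1=1-h^2/2$. Because $1-x^m\leq m(1-x)$ on $[-1,1]$,
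\begin{equation}\label{eq:rm}
1-r_m\leq mh^2/2 .
\end{equation}

Choose a mesh $\kappa>0$ and integers $n,N$. Set $N_j=\lceil Ne^{-j\kappa}\rceil$ and
\[
R=\bigoplus_{j=1}^n\CC^{N_j},\qquad\omega=\bigoplus_{j=1}^n\frac{\id}{nN_j}.
\]
Let $g_{ajk}:\CC^{N_j}\to\CC^{N_k}$ be matrices with independent centered complex Gaussian entries of variance $1/N_k$. Define an operator $G$ on $BR$, and its Hermitian dilation, by
\begin{equation}
G=\sqrt\kappa\sum_{a,j,k}M_a\big((k-j)\kappa\big)\ot g_{ajk},\qquad H=\begin{pmatrix}0&G^\dagger\\G&0\end{pmatrix}.
\end{equation}
With $\Xi=\xi\ot\omega^{1/2}$, the formula $\int f(x)g(y)\,d\mu=\EE\Tr[\Xi f(H)\Xi g(H)]$ defines a probability measure $\mu$ on $\mathbb R^2$. We compute its moments as $N\to\infty$, then $n\to\infty$, then $\kappa\to0$.

Wick's formula expands $\EE\Tr[\Xi H^p\Xi H^q]$ over pairings of the factors $H$. By the standard genus expansion, crossing pairings contribute $O(N^{-2})$ \cite{Band}. A noncrossing pairing is evaluated by repeatedly contracting an innermost pair. Since $\EE\,g_{ajk}^\dagger g_{ajk}=\id$ and $\EE\,g_{ajk}g_{ajk}^\dagger=(N_j/N_k)\id$, the contraction as $N\to\infty$ is
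\[
H(Z\ot\omega^\theta)H\ \longrightarrow\ \mathcal T_\theta(Z)\ot\omega^\theta ,
\]
with the integral in $\mathcal T_\theta$ replaced by a Riemann sum of mesh $\kappa$. This rule fails only near $j=1$ and $j=n$. Each factor $H$ changes $j$ by an amount bounded independently of $n$, so these end effects contribute $O(1/n)$.

In the limit, pairs lying within $H^p$ or within $H^q$ therefore contribute the identity. If $m$ pairs join $H^p$ to $H^q$, they are nested around the middle $\Xi$, and the pairing has value $r_m$. There are $b_{pm}b_{qm}$ such pairings, where $b_{pm}$ counts nonnegative walks from $0$ to $m$ with $p$ steps of $\pm1$. These numbers also satisfy $x^p=\sum_mb_{pm}S_m(x)$, where $S_m$ are the Chebyshev polynomials defined by $S_{-1}=0$, $S_0=1$, and $xS_m=S_{m+1}+S_{m-1}$. Hence
\begin{equation}\label{eq:moments}
\int S_m(x)S_l(y)\,d\mu\ \longrightarrow\ \delta_{ml}\,r_m .
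\end{equation}

The $S_m$ are orthonormal for the semicircle law $\varsigma$ on $[-2,2]$. Fix a sequence of parameters along which all moments converge. Along it, $\mu$ converges weakly to a measure $\mu_\infty$ with both marginals equal to $\varsigma$. For a real polynomial $f=\sum f_mS_m$, Eqs.~\eqref{eq:rm} and \eqref{eq:moments} give
\begin{equation}\label{eq:dirichlet}
\int\big(f(x)-f(y)\big)^2d\mu_\infty\leq h^2\sum_mmf_m^2=h^2\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2d\varsigma(x)\,d\varsigma(y).
\end{equation}
The last equality uses $S_m(x)-S_m(y)=(x-y)\sum_{i+j=m-1}S_i(x)S_j(y)$. By polynomial approximation, the inequality extends to $f\in C^1$. For bounded $f\in C^1$, its left side is the limit of $\EE\|[f(H),\Xi]\|_2^2$.

\subsection{The polar decomposition}
Write $G=V|G|$ with $V$ unitary. Choose even $C^1$ functions $\chi_k$, $k\geq0$, with $\sum_k\chi_k^2=1$ away from the origin and $|\chi_k'|\leq C2^k$. We take $\chi_0$ supported in $|x|\geq\frac12$, and $\chi_k$ supported in $2^{-k-1}\leq|x|\leq2^{1-k}$ for $k\geq1$.

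For $f=\chi_k$ and for $f=\operatorname{sgn}\cdot\chi_k$, the double integral in \eqref{eq:dirichlet} is bounded by a universal constant. For $k=0$ this follows from the derivative bound. For $k\geq1$, use the derivative bound on the square $|x|,|y|\leq2^{2-k}$. The region outside the square contributes at most $C2^{-k}\int_{2^{2-k}}^\infty y^{-2}dy\leq C$.

Put $a=(\rho\ot\omega)^{1/2}$, $b=(\tau\ot\omega)^{1/2}$, and $P_k=\chi_k(|G|)$. The operator $\chi_k(H)$ has diagonal blocks $P_k$ and $VP_kV^\dagger$, while $(\operatorname{sgn}\cdot\chi_k)(H)$ has lower-left block $VP_k$. Let $X_k=VaP_k$ and $Y_k=bVP_k$. Then $\|X_k-Y_k\|_2\leq\|[a,P_k]\|_2+\|VP_ka-bVP_k\|_2$, and so
\begin{equation}\label{eq:XY}
\limsup\EE\|X_k-Y_k\|_2^2\leq Ch^2,\qquad
\lim\EE\big(\|X_k\|_2^2+\|Y_k\|_2^2\big)=2\int\chi_k^2\,d\varsigma\leq C2^{-k}.
\end{equation}
Fix $k_0$. Define $X_*$ and $Y_*$ in the same way from $P_*=(\id-\sum_{k\leq k_0}P_k^2)^{1/2}$. They obey the second bound in \eqref{eq:XY} with $C2^{-k_0}$ on the right. Summing over $k\in\{0,\dots,k_0,*\}$, we have
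\[
Va^2V^\dagger-b^2=\sum_k\big(X_kX_k^\dagger-Y_kY_k^\dagger\big).
\]
Each term has trace norm at most $\|X_k-Y_k\|_2(\|X_k\|_2+\|Y_k\|_2)$. By the Cauchy-Schwarz inequality, the expected sum of these bounds is asymptotically at most $Ch\sum_k2^{-k/2}+C2^{-k_0}$. Some realization of $G$ does at least as well as the average, and $k_0$ is arbitrary. The infimum in Lemma \ref{lem:unitary} is therefore at most $Ch$. \qed

\section{Rounding to a representation}\label{app:round}

We prove Lemma \ref{lem:round}. As in the Gowers-Hatami theorem \cite{GH}, we use the regular representation, although here the $V_U$ need not be even approximately multiplicative.

Let $P_n$ project $L^2(SU(d))$ onto the polynomials of degree at most $n$ in the matrix entries and their conjugates, and let $f_n=\Tr P_n$. The Hilbert function $f_n$ is eventually a polynomial in $n$, so $f_{n+k}/f_n\to1$ for each $k$. The projector $P_n$ commutes with the left translations $\lambda(g)$, so its kernel is constant on the diagonal. For a bounded Borel function $\varphi$ acting by multiplication, it follows that
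\begin{equation}\label{eq:szego}
\Tr(P_n\varphi)=f_n\int\varphi\,dU .
\end{equation}
If $\varphi$ is a polynomial of degree $k$, then $(\id-P_n)\varphi P_n$ has rank at most $f_{n+k}-f_n=o(f_n)$. Polynomials are dense in $L^2$, so \eqref{eq:szego} implies $\|[\varphi,P_n]\|_2^2=o(f_n)$ for every bounded $\varphi$. The commutator has rank at most $2f_n$, and hence $\|[\varphi,P_n]\|_1=o(f_n)$.

Let $\mathbf V$ and $\mathbf W$ denote multiplication by $V_U$ and by $U\ot V_U$, and define
\[
\sigma=\mathbf W(\rho\ot P_n)\mathbf W^\dagger/f_n .
\]
This state commutes with $\mathbf W\lambda(g)\mathbf W^\dagger=g\ot\pi(g)$, where $\pi(g)=\mathbf V\lambda(g)\mathbf V^\dagger$. It has finite rank, so the support of $\Tr_A\sigma$ is finite-dimensional and $\pi$-invariant. Choose a finite-dimensional $R\subset L^2$, containing the range of $P_n$, such that $B\ot R$ contains this support. Extending $\pi$ trivially from the support to $B\ot R$ shows that $\sigma$ is collectively symmetric.

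By the commutator estimate, $\sigma-\rho\ot P_n/f_n$ differs by $o(1)$ in trace norm from $P_nXP_n/f_n$, where $X(U)=(U\ot V_U)\rho(U\ot V_U)^\dagger-\rho$. Splitting $X$ into positive and negative parts and using \eqref{eq:szego} gives $\|P_nXP_n\|_1\leq f_n\int\|X(U)\|_1dU$. Letting $n\to\infty$ completes the proof. \qed

\section{States with a hidden axis}\label{app:axis}

We prove Lemma \ref{lem:axis}. The particle entangled with $A$ will be hidden among many others, as in port-based teleportation \cite{PBT}. The particles form a Poisson gas \cite{Tsang} on a chain of $m$ sites, and the symmetry is broken only at the far end of the chain.

\subsection{The chain}
Let $x_k=10\,(1.1)^{k/2m}$ for $0\leq k<2m$. There are tridiagonal Hermitian $m\times m$ matrices $\theta_0$ and $\theta_1$ with spectra $\{x_{2j}\}$ and $\{x_{2j+1}\}$ that differ only in their $(m,m)$ entry. This is a classical inverse eigenvalue result \cite{Hochstadt}, which can be seen as follows. Interlacing gives
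\[
\prod_j\frac{z-x_{2j+1}}{z-x_{2j}}=1-\sum_j\frac{y_j^2}{z-x_{2j}}
\]
with all $y_j>0$. Adding $\proj y$ to $\mathrm{diag}(x_{2j})$ therefore produces the spectrum $\{x_{2j+1}\}$. Apply Gram-Schmidt to the Krylov sequence of $y$, and number the resulting basis $\ket m,\ket{m-1},\dots,\ket1$.

Both spectra lie in $[10,11]$. The matrices $\theta_z'=\theta_z-\proj1$ thus have diagonal entries at least $9$ and off-diagonal entries of modulus at most $\frac12$. Let $u_i=2^{i-m}$ and $M_0=\mathrm{diag}(1-u_i)$. In row $i$ of $\theta_z'-M_0\theta_z'M_0$, the diagonal entry is at least $9u_i$. The off-diagonal moduli sum to at most $\frac12(2u_i+u_{i-1}+u_{i+1})=\frac94u_i$. By diagonal dominance, this matrix is positive.

Set $q=(1-2^{1-m})^{-2}$ and $M=\sqrt qM_0$. Then $M$ is a contraction with $M\ket1=\ket1$ and $M\ket m=0$, and
\begin{equation}\label{eq:filter}
M\theta_0'M=M\theta_1'M\leq q\,\theta_z'\qquad(z=0,1).
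\end{equation}

\subsection{The state}
A particle has a site in $\CC^m$ and a port $\CC^d$. For a positive one-particle operator $\Theta$, define the gas
\[
\Gamma(\Theta)=\bigoplus_{N\geq0}e^{-\Tr\Theta}\,\frac{\Theta^{\ot N}}{N!}.
\]
The binomial theorem gives two rules. Merging independent gases and shuffling the particles uniformly adds their intensities $\Theta$. Applying the measurement $\{M,(\id-M^2)^{1/2}\}$ to every particle, and discarding those with the second outcome, changes $\Theta$ to $M\Theta M$.

For a reflection $Z=Q_0-Q_1$ on $\CC^d$ with eigenprojectors $Q_0,Q_1$, put
\[
\Theta_Z=(\theta_0\ot Q_0+\theta_1\ot Q_1)/d,\qquad\chi=\proj1\ot\id/d,\qquad\Theta_Z'=\Theta_Z-\chi\geq0 .
\]
We define $\rho_{\lambda,Z}$ in two steps. First prepare a gas $\Gamma(\lambda\chi)$ of \emph{candidates}. If it is nonempty, the port of one candidate shares the state $\Phi$ with $A$; otherwise $A$ is maximally mixed and uncorrelated. Then merge the candidates with an independent gas $\Gamma(\lambda\Theta_Z')$ of \emph{decoys}, and shuffle.

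The marginal on $B$ is exactly $\Gamma(\lambda\Theta_Z)$. Applying $U$ to $A$ and $U^*$ to every port sends $\rho_{\lambda,Z}$ to $\rho_{\lambda,U^*ZU^T}$.

Our state has an additional classical flag $j$, held by $B$:
\begin{equation}
\rho_Z=\frac1n\bigoplus_{j=0}^{n-1}\rho_{q^j,Z},\qquad n=\Big\lceil\frac{\ln d}{\ln q}\Big\rceil .
\end{equation}
All the values $\lambda=q^j$ lie in $[1,d]$. We take $\rho=\rho_Z$ with $Z=\mathrm{diag}(1,-1,1,\dots)$. The particle number will be truncated below.

\subsection{Replicating unitaries}
By the covariance just noted, it suffices for $B$ to convert $\rho_Z$ into $\rho_{Z'}$ for an arbitrary reflection $Z'$. On flag $j<n-1$, with $\lambda=q^j$, filter all particles with $M$. This leaves the candidates untouched. Next add fresh decoys of intensity $\lambda(q\Theta'_{Z'}-M\Theta_Z'M)$, which is positive by \eqref{eq:filter}, and fresh uncorrelated candidates of intensity $(q-1)\lambda\chi$. Finally shuffle, and raise the flag by one.

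The result agrees with $\rho_{q\lambda,Z'}$ unless there was no candidate before and there is one now. That event has probability $e^{-\lambda}-e^{-q\lambda}$. These probabilities telescope over $j$, and the last flag has weight $1/n$. Therefore
\begin{equation}\label{eq:small}
\delta(\rho)\leq\frac4n\leq\frac{4\ln q}{\ln d}\leq\frac{C2^{-m}}{\ln d}.
\end{equation}

\subsection{Detecting the axis}
Let $t=2\pi m/\ln1.1$, so that $x_k^{it}=10^{it}(-1)^k$. Then $\Theta_Z^{it}$ is a phase times $\id\ot Z$. On each sector of fixed flag and particle number, $\rho_B^{it}$ is thus a phase times $Z$ on all ports. The state $\rho$ is block diagonal in these sectors, and is invariant when $Z$ acts on $A$ and all ports. Hence
\begin{equation}\label{eq:revival}
\rho_B^{it}\,\rho\,\rho_B^{-it}=Z_A\,\rho\,Z_A .
\end{equation}

Let $Z'=UZU^\dagger$, with $U\in SU(d)$, be obtained by replacing each $2\times2$ block $\mathrm{diag}(1,-1)$ of $Z$ by the Pauli $X$ matrix. Then $|\Tr ZZ'|\leq d/3$. We claim that
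\begin{equation}\label{eq:far}
\|Z_A\rho Z_A-Z_A'\rho Z_A'\|_1\geq1/24 .
\end{equation}
Let $o=Z_A\Phi Z_A-Z_A'\Phi Z_A'$, and measure $O=\sum_i\proj1_i\ot o_{Ai}$, where $i$ runs over the particles. This observable commutes with testing which particles occupy site $1$. The mean number of such particles is at most $11\lambda\leq11d$. Apart from the entangled one, their ports are maximally mixed and uncorrelated, since $\bra1\Theta_Z'\ket1\propto\id$.

The partial trace of $o$ over the port vanishes. The uncorrelated ports therefore contribute neither to $\langle O\rangle$ nor to the cross terms of $\langle O^2\rangle$. Each contributes $\Tr o^2/d^2\leq2/d^2$ to $\langle O^2\rangle$, so $\langle O^2\rangle\leq1+22/d\leq12$ in both states. The two means have opposite signs and modulus at least $\frac89(1-e^{-1})>\frac12$. If $P$ and $P'$ are the two outcome distributions, the Cauchy-Schwarz inequality gives
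\[
1\leq\Big|\sum_xx(P_x-P_x')\Big|^2\leq\|P-P'\|_1\sum_xx^2(P_x+P'_x)\leq24\,\|P-P'\|_1 ,
\]
which proves \eqref{eq:far}.

We now condition on the particle number being below a large cutoff, so that $B$ is finite-dimensional. Equation \eqref{eq:revival} remains exact. The state changes arbitrarily little, so \eqref{eq:far} holds with $1/25$. The bound \eqref{eq:small} holds with a larger $C$, once each replicating channel is followed by a reset of the sectors above the cutoff.

\subsection{Distance from symmetric states}
We need a continuity estimate for the modular flow. For states $\beta,\gamma$ and $t\geq1$, with powers taken on supports,
\begin{equation}\label{eq:modular}
\big\|(\gamma^{it}-\beta^{it})\beta^{1/2}\big\|_2^2\leq Ct\,\|\beta-\gamma\|_1 .
\end{equation}
To prove it, let $p_i$ and $q_j$ be the eigenvalues of $\beta$ and $\gamma$, and let $c_{ij}$ be the squared overlaps of their eigenvectors. The left side equals $\sum c_{ij}\,p_i|q_j^{it}-p_i^{it}|^2$.

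If $q_j\notin[p_i/2,2p_i]$, the summand is at most $Cc_{ij}(\sqrt{p_i}-\sqrt{q_j})^2$. These terms sum to at most $C\|\beta^{1/2}-\gamma^{1/2}\|_2^2\leq C\|\beta-\gamma\|_1$, by the Powers-St\o rmer inequality \cite{PS}.

For the other nonzero terms, put $y_{ij}=t\ln(p_i/q_j)$. The summand is at most $c_{ij}p_i\min(4,y_{ij}^2)\leq Ct\,c_{ij}(p_i-q_j)y_{ij}/(1+y_{ij}^2)$. The last expression is nonnegative for every pair of nonzero eigenvalues, so we may sum it over all such pairs. Using $y/(1+y^2)=\int_0^\infty e^{-s}\sin(sy)\,ds$, we find
\[
\sum c_{ij}(p_i-q_j)\frac{y_{ij}}{1+y_{ij}^2}=\int_0^\infty e^{-s}\operatorname{Im}\Tr\big[\beta^{ist}(\beta-\gamma)\gamma^{-ist}\big]ds\leq\|\beta-\gamma\|_1 .
\]
This proves \eqref{eq:modular}.

Now suppose that $\|\rho\ot\omega-\sigma\|_1=\zeta$ with $\sigma$ collectively symmetric. Let $\beta=\rho_B\ot\omega$ and $\gamma=\sigma_{BR}$. Equation \eqref{eq:revival} holds for $\rho\ot\omega$ as well. Together with \eqref{eq:modular}, it gives
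\[
\|\gamma^{it}\sigma\gamma^{-it}-Z_A\sigma Z_A\|_1\leq2\zeta+2\big\|(\gamma^{it}-\beta^{it})\beta^{1/2}\big\|_2\leq C\sqrt{t\zeta}.
\]
Conjugation by $U\ot\pi(U)$ fixes $\sigma$ and $\gamma$, and turns $Z$ into $Z'$. The same bound therefore holds for $Z'$. By \eqref{eq:far} and the triangle inequality, $1/25\leq C\sqrt{t\zeta}$. Since $t\leq Cm$, we conclude that $D(\rho)\geq c/m$. \qed

\subsection{The need for an ancilla}\label{app:ancilla}
Let $A$ be a qubit. Divide the Bloch sphere into $n$ cells of equal area and diameter at most $\epsilon$, each lying in the northern or the southern hemisphere. Let $\phi_x$ be the average pure state over cell $x$. Let $\omega_x$ be a pure qubit state for northern cells and the maximally mixed qubit state for southern cells. Consider
\[
\rho=\frac1n\sum_x\phi_x\ot\proj x\ot\omega_x .
\]
To replicate $U$, the second party samples a point of cell $x$ and rotates it by $U^{-1}$. They then replace $x$ by the cell $y$ of the new point and prepare $\omega_y$. This shows that $\delta(\rho)\leq C\epsilon$.

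At $t=\pi/\ln2$, the operator $\rho_B^{it}$ equals $\pm n^{-it}$ on its support, according to the hemisphere. For the Pauli matrix $Z$, it follows that $|\Tr[\rho\,(Z\ot\rho_B^{it})]|=\frac12$. The same expression vanishes for any collectively symmetric $\sigma$, because $\Tr_B(\sigma\sigma_B^{it})\propto\id$. Equation \eqref{eq:modular} then gives $\|\rho-\sigma\|_1\geq c$. This holds for arbitrarily small $\epsilon$, even if $B$ is first embedded in a larger space.

\end{document}
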